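\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks, citecolor=red, linkcolor=red]{hyperref}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\hz}{\hat{\zeta}}
\newcommand{\dphi}{\tfrac{\partial \phi}{\partial z_d}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Singularities of RIFs by elementary means]{Singularities of rational inner functions by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bickel, Pascoe, and Sola characterized the $L^\p$ integrability of a partial derivative of a rational inner function on the polydisk by the rate at which the zeros of the function approach the torus. We give a short, self-contained proof for all $1\le \p<\infty$. It uses neither dimension theory nor estimates for $L^\p$ means of derivatives of Blaschke products. We also prove their companion theorem, that every unimodular level set contains the singular set, by factoring a polynomial in one variable. Both proofs yield inequalities with explicit constants.
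\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Singularities and critical integrability}
What do the zeros of a bounded rational function reveal about its boundary singularities? For a finite Blaschke product, a zero at distance $\delta$ from the circle produces a spike in the derivative, of height about $1/\delta$ and width about $\delta$. In several variables the zeros can run all the way to the boundary, and the integrability of the derivative should then depend on how often such spikes occur. The main theorem of Bickel, Pascoe, and Sola in \cite{BPS22} confirms this for rational inner functions in every dimension. The purpose of this note is to prove that theorem, and its geometric companion, with very few tools.

\subsection{Rational inner functions}
Let $\D$ be the unit disk and $\T$ the unit circle, and let $d\ge 2$. A \emph{rational inner function} (RIF) is a rational function that is holomorphic on $\D^d$ and has unimodular radial limits almost everywhere on $\T^d$. As in \cite{BPS22}, we work with the Rudin--Stout representation \cite{RS65}, \cite[Theorem 5.2.5]{Rud69}: a RIF of degree $(n_1,\dots,n_d)$ has the form
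\[
\phi=\frac{\tilde p}{p},\qquad \tilde p(z)=z_1^{n_1}\cdots z_d^{n_d}\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)},
\]
where $p$ and $\tilde p$ are coprime polynomials and $p$ has no zeros in $\D^d$. A unimodular constant has been absorbed into $p$. We will use the standard relations
\begin{equation}\label{eqn:basic}
|\tilde p|=|p| \ \text{ on } \T^d \qquad\text{and}\qquad |\tilde p|\le |p| \ \text{ on } \overline{\D}^d.
\end{equation}
The first is immediate. For the second, set $p_t(z)=p(tz)$, apply the maximum principle to $\widetilde{p_t}/p_t$, and let $t\nearrow 1$, as in \cite{Kne15}. The \emph{singular set} of $\phi$ is $S=\{\zeta\in\T^d: p(\zeta)=0\}$. Throughout, $\mu$ and $|d\zeta|$ denote Lebesgue measure on a torus, with $\T$ having length $2\pi$.

\subsection{Earlier work}
For two-variable RIFs, derivative integrability was characterized by contact order in \cite{BPS18} and related to level curves in \cite{BPS20}. The paper \cite{BPS22}, which we cite by its arXiv version, proves two theorems for RIFs of arbitrary degree and dimension.
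\begin{itemize}
\item[(1)] The integrability criterion is \cite[Theorem 2.1]{BPS22}. Its proof combines the bound $\dim S\le d-2$ of Agler, McCarthy, and Stankus \cite{AMS06} with Hurwitz's theorem to slice $\phi$ into finite Blaschke products $b$. It then applies an estimate $\int_\T|b'|^\p\approx\delta^{1-\p}$, for which it refers to two lemmas of \cite{BPS18}, and passes to a distribution function. This last step requires $\p>1$; see Remark \ref{rem:endpoint}. Later papers such as \cite{Sol22, Kra26} build on the criterion, and we know of no other proof.
\item[(2)] The level set theorem is \cite[Theorem 2.6]{BPS22}. Its proof moves to a product of half-planes, uses the dimension bound to build a wedge avoiding a sequence of translates of the singular set, and reaches a contradiction through Pascoe's wedge-of-the-edge theorem \cite{Pas19}. Calzi's extension to bounded symmetric domains \cite{Cal24} relies on the same argument.
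\end{itemize}

\subsection{Main Results}
Let $\pi(S)$ be the projection of $S$ onto the first $d-1$ coordinates; it will turn out to be a null set. For $\hz\in\T^{d-1}\setminus\pi(S)$ and $x>0$, put
\[
\delta(\phi,\hz)=\min\big\{1-|\alpha| : \alpha\in\D,\ \tilde p(\hz,\alpha)=0\big\},
\qquad
\Omega_x=\big\{\hz\in\T^{d-1}\setminus\pi(S):\delta(\phi,\hz)<\tfrac1x\big\},
\]
where $\min\emptyset=\infty$. Each $\Omega_x$ is measurable, being the projection of a $\sigma$-compact set. Our main task is to prove the criterion of Bickel, Pascoe, and Sola:

\medskip
\noindent\textbf{Theorem \ref{thm:int}.} \emph{Let $1\le\p<\infty$. The derivative $\dphi$ belongs to $L^\p(\T^d)$ exactly when $\int_1^\infty\mu(\Omega_x)\,x^{\p-2}\,dx$ converges.}
\medskip

We keep the slices of \cite{BPS18, BPS22}, which are built into the statement, but never estimate their $L^\p$ means. Instead, two applications of the triangle inequality compare $\mu(\Omega_x)$ directly with the integral of $|\dphi|$ over the set where it is large. The comparison does not involve $\p$, and integrating it proves the theorem for every $\p>1$. The other ingredient is a polynomial $r\not\equiv0$, independent of $z_d$, with $|r|\le|p|$ on $\overline{\D}^d$. It comes from the Euclidean algorithm, replaces both the dimension bound and Hurwitz's theorem, and settles the case $\p=1$.

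The same device handles level sets. For $\lambda\in\T$, let
\[
\mathcal{C}_\lambda=\overline{\{\zeta\in\T^d\setminus S:\phi(\zeta)=\lambda\}}
\qquad\text{and}\qquad
\mathcal{L}_\lambda=\{\zeta\in\T^d:\tilde p(\zeta)=\lambda p(\zeta)\}=\mathcal{C}_\lambda\cup S.
\]
Without any analytic continuation, we obtain an explicit bound on the distance to $\mathcal{C}_\lambda$, and with it:

\medskip
\noindent\textbf{Theorem \ref{thm:level}*.} \emph{The sets $\mathcal{C}_\lambda$ and $\mathcal{L}_\lambda$ coincide for every $\lambda\in\T$.}
\medskip

The individual tools are classical. The formula for $|b'|$ as a sum of Poisson kernels, and its use on the arc nearest a zero, are familiar from work on derivatives of inner functions; see \cite{AC74, GN17}. Eliminating a variable is the textbook way to show that coprime plane curves meet in a finite set. When $n_d=1$, the resulting polynomial is essentially the numerator of the function $\rho_\phi$ studied in \cite{BPS22, Sol22, Kra26}. The symmetry argument that places zeros on $\T$ in Theorem \ref{thm:level} is familiar from the Lee--Yang circle theorem, and is applied to RIFs in \cite{AMS06}. Slices through the origin are used in \cite{Rud69}, and for Clark measures of RIFs in \cite{Cal24}. Our contribution is to show that these tools suffice.

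\section{General RIFs}\label{sec:gen}

\subsection{Integrability}
We begin with the main theorem.

\begin{theorem}[Bickel, Pascoe, Sola]\label{thm:int}
Suppose that $\phi=\tilde p/p$ is a RIF on $\D^d$ and $1\le\p<\infty$. Then
\[
\dphi\in L^\p(\T^d)\quad\Longleftrightarrow\quad\int_1^\infty\mu(\Omega_x)\,x^{\p-2}\,dx<\infty .
\]
\end{theorem}

The proof uses one lemma.

\begin{lemma}\label{lem:elim}
Let $f,g\in\C[z_1,\dots,z_k,w]$ be coprime, with $|g|\le|f|$ on $\overline{\D}^{k+1}$. Then there is a nonzero $r\in\C[z_1,\dots,z_k]$ such that
\[
|r(z)|\le|f(z,w)|\qquad\text{for all }(z,w)\in\overline{\D}^{k+1}.
\]
Moreover, $\log|r|\in L^1(\T^k)$, and in particular $r\ne0$ almost everywhere on $\T^k$.
\end{lemma}

\begin{proof}
By Gauss's lemma, $f$ and $g$ are coprime in $\C(z_1,\dots,z_k)[w]$. Running the Euclidean algorithm and clearing denominators gives polynomials $A,B$ for which $r=Af+Bg$ is nonzero and independent of $w$. Rescale so that $|A|+|B|\le1$ on $\overline{\D}^{k+1}$. Then $|r|\le|f|$ there.

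The last claim holds for any nonzero polynomial, by induction on $k$. Indeed, $\log|r|$ is bounded above, and by Jensen's formula its mean over $z_k\in\T$ is at least $\log|a(z_1,\dots,z_{k-1})|$, where $a$ is the leading coefficient of $r$ in $z_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Write $n=n_d$. If $n=0$, the derivative vanishes and every $\Omega_x$ is empty, so assume $n\ge1$. By \eqref{eqn:basic}, Lemma \ref{lem:elim} applies to $f=p$ and $g=\tilde p$, with $w=z_d$. Almost every $\hz\in\T^{d-1}$ satisfies $r(\hz)\neq0$; fix such a point. Then $p(\hz,\cdot)$ has no zeros in $\overline{\D}$. Hence $\hz\notin\pi(S)$, the reflected polynomial $\tilde p(\hz,\cdot)$ has $n$ zeros $\alpha_1,\dots,\alpha_n\in\D$, and $b=\phi(\hz,\cdot)$ is a finite Blaschke product with these zeros. Logarithmic differentiation gives
\begin{equation}\label{eqn:poisson}
|b'(w)|=\frac{wb'(w)}{b(w)}=\sum_{j=1}^n\frac{1-|\alpha_j|^2}{|w-\alpha_j|^2}\quad(w\in\T),
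\qquad\text{so}\qquad \int_\T|b'|\,|dw|=2\pi n.
\end{equation}
Put $\delta=\delta(\phi,\hz)\in(0,1]$, and choose a zero $\alpha$ and a point $\eta\in\T$ with $|\eta-\alpha|=1-|\alpha|=\delta$. For $x>0$, we make two observations.
\begin{itemize}
\item[i.] Since $|w-\alpha_j|\ge1-|\alpha_j|\ge\delta$, each summand in \eqref{eqn:poisson} is at most $2/\delta$. So $|b'|$ can exceed $x$ on $\T$ only if $\hz\in\Omega_{x/(2n)}$.
\item[ii.] On the arc of length $2\delta$ centered at $\eta$ we have $|w-\alpha|\le2\delta$, and hence $|b'|\ge1/(4\delta)$. So the integral of $|b'|$ over this arc is at least $\frac12$, and $|b'|>x$ on the whole arc if $\hz\in\Omega_{4x}$.
\end{itemize}
Integrating over $\hz$, and recalling that each slice has total mass $2\pi n$, we obtain
\begin{equation}\label{eqn:tail}
\tfrac12\,\mu(\Omega_{4x})\ \le\ \int_{\{|\partial\phi/\partial z_d|>x\}}\big|\dphi\big|\,|d\zeta|\ \le\ 2\pi n\,\mu\big(\Omega_{x/(2n)}\big).
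\end{equation}

Let $\p>1$. Multiply \eqref{eqn:tail} by $x^{\p-2}$ and integrate over $(0,\infty)$. By Tonelli's theorem, the middle term becomes $\frac1{\p-1}\int_{\T^d}|\dphi|^\p\,|d\zeta|$. After rescaling $x$, both outer terms become positive multiples of $\int_0^\infty\mu(\Omega_x)x^{\p-2}\,dx$. The part of this integral over $(0,1)$ is finite, so the equivalence follows.

For $\p=1$, we show that both conditions always hold. The derivative is integrable by \eqref{eqn:poisson}. If $M$ is the maximum of $|\partial\tilde p/\partial z_d|$ on $\overline{\D}^d$, then
\begin{equation}\label{eqn:delta}
|r(\hz)|\le|p(\hz,\eta)|=|\tilde p(\hz,\eta)-\tilde p(\hz,\alpha)|\le M\delta(\phi,\hz).
\end{equation}
Therefore, by Tonelli's theorem and Lemma \ref{lem:elim},
\[
\int_1^\infty\mu(\Omega_x)\,\frac{dx}{x}=\int_{\T^{d-1}}\log\frac1{\delta(\phi,\hz)}\,|d\hz|\le\int_{\T^{d-1}}\log\frac{M}{|r(\hz)|}\,|d\hz|<\infty. \qedhere
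\]
\end{proof}

\begin{remark}\label{rem:endpoint}
The case $\p=1$ is part of the statement in \cite{BPS22}, but the computation there does not cover it. That computation rests on the identity $\int\delta^{1-\p}\,d\mu=(\p-1)\int_0^\infty\mu(\Omega_x)x^{\p-2}\,dx$, which is valid for $\p>1$. At $\p=1$ the theorem asserts that $\log\delta$ is integrable. This can fail for an arbitrary measurable family of Blaschke factors, so some further input such as \eqref{eqn:delta} is needed.
\end{remark}

\begin{remark}\label{rem:weak}
Inequality \eqref{eqn:tail} also gives a weak-type criterion. If $m(x)$ is the measure of the set where $|\dphi|>x$, the middle term equals $xm(x)+\int_x^\infty m(t)\,dt$. Hence, for $\p>1$, we have $m(x)=O(x^{-\p})$ as $x\to\infty$ if and only if $\mu(\Omega_x)=O(x^{1-\p})$.
\end{remark}

The objects in the proof are easy to compute for the standard three-variable RIF from \cite[Example 2.5]{BPS22}.

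\begin{example}
Let $p=3-z_1-z_2-z_3$. With $p_1=3-z_1-z_2$ and $\tilde p_1=3z_1z_2-z_1-z_2$, we have $p=p_1-z_3$ and $\tilde p=z_3\tilde p_1-z_1z_2$. Up to a constant factor, we may take
\[
r=\tilde p_1\,p+\tilde p=p_1\tilde p_1-z_1z_2 .
\]
On $\T^2$, this polynomial has modulus $|p_1|^2-1$, while $\delta=1-1/|p_1|$. At $\hz=(e^{i\theta_1},e^{i\theta_2})$ with $|\theta_j|\le\pi$, both quantities are comparable to $\theta_1^2+\theta_2^2$. So \eqref{eqn:delta} gives the true size of $\delta$ here, and $\mu(\Omega_x)\approx1/x$ for $x\ge1$. Theorem \ref{thm:int} recovers the known range $\p<2$, and Remark \ref{rem:weak} places $\frac{\partial\phi}{\partial z_3}$ in weak $L^2$.
\end{example}

\subsection{Unimodular Level Sets}
We now apply Lemma \ref{lem:elim} to slices through the origin. Distances are measured in the norm $\|z\|=\max_j|z_j|$. If $\phi$ is constant, then $S$ is empty and $\mathcal{C}_\lambda=\mathcal{L}_\lambda$ trivially, so we exclude this case.

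\begin{theorem}\label{thm:level}
Suppose that $\phi=\tilde p/p$ is a nonconstant RIF on $\D^d$, and let $N=n_1+\dots+n_d$. For all $\lambda\in\T$ and $\zeta\in\T^d$,
\begin{equation}\label{eqn:dist}
\dist(\zeta,\mathcal{C}_\lambda)^N\le\frac{|\tilde p(\zeta)-\lambda p(\zeta)|}{|\tilde p(0)-\lambda p(0)|}.
\end{equation}
In particular, $\mathcal{C}_\lambda=\mathcal{L}_\lambda$.
\end{theorem}

\begin{proof}
The polynomials $f(z,w)=p(wz)$ and $g(z,w)=\tilde p(wz)$ in $d+1$ variables are coprime. Indeed, the substitution $z\mapsto wz$ is an automorphism of $\C[z_1,\dots,z_d,w,w^{-1}]$, so their only possible common irreducible factor is $w$, and $f(z,0)=p(0)\ne0$. By Lemma \ref{lem:elim}, the circle $\{w\zeta:w\in\T\}$ therefore misses $S$ for almost every $\zeta\in\T^d$. Fix such a $\zeta$.

Let $h=\tilde p-\lambda p$. Since $|\phi|<1$ in $\D^d$, the polynomial $w\mapsto h(w\zeta)$ has no zeros in $\D$. Since $\tilde h=-\bar\lambda h$, it satisfies
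\[
|h(w\zeta)|=|w|^N\,|h(\zeta/\bar w)|\qquad(w\neq0).
\]
Thus it has degree $N$, and its zeros $\eta_1,\dots,\eta_N$ all lie on $\T$. The points $\eta_j\zeta$ are zeros of $h$ in $\T^d\setminus S$, so they belong to $\mathcal{C}_\lambda$. Factoring and setting $w=1$ gives
\[
|h(\zeta)|=|h(0)|\prod_{j=1}^N|1-\eta_j|=|h(0)|\prod_{j=1}^N\|\zeta-\eta_j\zeta\|\ge|h(0)|\,\dist(\zeta,\mathcal{C}_\lambda)^N .
\]
This proves \eqref{eqn:dist} almost everywhere, and hence everywhere by continuity. As $\mathcal{C}_\lambda$ is closed, it contains every zero of $h$ on $\T^d$, that is, all of $\mathcal{L}_\lambda$. The reverse inclusion is immediate.
\end{proof}

Equality can hold in \eqref{eqn:dist} along a curve through a singularity.

\begin{example}
Let $\phi=(2z_1z_2-z_1-z_2)/(2-z_1-z_2)$ and $\lambda=-1$. Then $N=2$ and $h=2(1-z_1)(1-z_2)$, so $\mathcal{C}_{-1}$ consists of two circles crossing at the singular point $(1,1)$. Inequality \eqref{eqn:dist} reads
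\[
\min\big(|1-\zeta_1|,|1-\zeta_2|\big)^2\le|1-\zeta_1|\,|1-\zeta_2|,
\]
with equality when $\zeta_1=\zeta_2$. So neither the exponent nor the constant can be improved in general.
\end{example}

\end{document}
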